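\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{cla}[te]{Claim}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm} }
\def\o{\omega}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\K{{\mathbb K}}
\def\BG{{\mathbb G}}
\def\L{{\mathcal L}}
\def\I{{\mathcal I}}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf MAXIMAL CHAINS OF COPIES OF COUNTABLE\\[1mm]
ULTRAHOMOGENEOUS GRAPHS: A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Kurili\'c and Kuzeljevi\'c proved that the maximal chains formed by the empty set and the copies of a
countable ultrahomogeneous graph $\BG$ inside itself are, up to isomorphism,

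(I) the compact sets of reals whose least point is not isolated, when $\BG$ is the Rado graph or a Henson graph;

(II) the nowhere dense sets among these, when $\BG$ is a disjoint union of complete graphs of equal size.

\noindent
We give a short elementary proof of both statements. The graph is built on a countable subset of the
given compact set, and the chain consists of initial segments of that subset.
\end{abstract}

\section{Introduction}\label{S1}
All subgraphs in this paper are induced, and a set of vertices is identified with the subgraph it induces.
A {\it copy} of a graph $\BG$ is a set of its vertices isomorphic to $\BG$, and $\P(\BG)$ is the set of all copies.
We write $\K_\nu$ for the complete graph on $\nu$ vertices; a graph containing no $\K_n$ is {\it $\K_n$-free}.
A graph is {\it ultrahomogeneous} iff its automorphisms extend all isomorphisms between its finite subgraphs.
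The countably infinite graphs with this property were listed in \cite{LW}.

\begin{te}[Lachlan and Woodrow]\rm\label{TLW}
Up to isomorphism and complementation, the countably infinite ultrahomogeneous graphs are

- the graphs $\BG_{\mu\nu}$, $\mu\nu=\o$, having $\mu$ components, each isomorphic to $\K_\nu$;

- the Rado graph;

- the Henson graphs $\H_n$, $n\geq 3$, where $\H_n$ is the countable ultrahomogeneous $\K_n$-free graph
embedding all finite $\K_n$-free graphs.
\end{te}
Kurili\'c described the maximal chains in positive subfamilies of $P(\o)$ \cite{Kpos} and the maximal chains
of copies of the rational line \cite{Krat}. Kurili\'c and Kuzeljevi\'c then treated the Rado graph \cite{KKrado},
the ultrahomogeneous partial orders \cite{KKpos} and the remaining ultrahomogeneous graphs \cite{KK}, and
Kuzeljevi\'c treated the random hypergraphs \cite{Kuz}. We give a new proof of the main result of \cite{KK}.

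\begin{te}[Kurili\'c and Kuzeljevi\'c]\rm\label{TM}
Let $L$ be a linear order.

\noindent
(I) For $\BG$ the Rado graph or a Henson graph, these statements are equivalent:

(a) some maximal chain in $\la \P(\BG)\cup\{\emptyset\},\subset\ra$ has the order type of $L$;

(b) $L$ is complete and $\R$-embeddable, and $0_L$ is non-isolated;

(c) $L$ has the order type of a compact set $K\subset\R$ in which $\min K$ is non-isolated.

\noindent
(II) For $\BG=\BG_{\mu\nu}$, where $\mu\nu=\o$, these statements are equivalent:

(a) some maximal chain in $\la \P(\BG)\cup\{\emptyset\},\subset\ra$ has the order type of $L$;

(b) $L$ is Boolean and $\R$-embeddable, and $0_L$ is non-isolated;

(c) $L$ has the order type of a compact nowhere dense set $K\subset\R$ in which $\min K$ is non-isolated.
\end{te}
A graph and its complement have the same copies, so by Theorem \ref{TLW} no countable ultrahomogeneous graph is left out.

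The main task is to construct the chains. In \cite{KK} a generic copy of $\H_n$ is built on $\Q$ first, and $L$
is fitted to it afterwards. For this, $L$ is decomposed into a sum of countable orders indexed by
$[-\infty,\infty]$, and the summands are realized by maximal chains in power sets. Countable orders, countable
initial segments and part (II) are handled by the theorem on positive families, and the Rado graph is
covered by \cite{KKrado}.

Here the graph is fitted to the order. Its vertex set is a countable set $D\subset K$, and the chain is always
$\{D\cap(-\infty,x):x\in K\}$. The only sets that could enlarge this chain are the segments $D\cap(-\infty,r]$,
where $r$ is a rational interior point of $K$. In (II) there are no such points. In (I) a single recursion,
common to the Rado and Henson graphs, gives each such $r$ only finitely many smaller neighbours, so that its segment
is not a copy. No decomposition of $L$, no distinction between countable and uncountable orders and no earlier
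theorem on maximal chains is needed.

The use of initial segments, and the placing of new vertices slightly above a given finite set, are ideas taken from
\cite{KKpos,KK}. Finiteness of the sets of smaller neighbours is familiar from Rado's graph on the natural numbers \cite{Rado}.
The easier implications (b) $\Leftrightarrow$ (c) and (a) $\Rightarrow$ (b) are proved along known lines, credited below,
and are included to make the proof complete. Part (I) is proved in Section \ref{S4} and part (II) in Section \ref{S5}.

\section{Preliminaries}\label{S2}
The symbol $\subset$ allows equality, and $\N=\{1,2,\dots\}$.
A {\it jump} in a linear order $L$ is a pair $a<b$ with no element between $a$ and $b$.
The order $L$ is {\it dense} iff it has no jumps, and {\it $\R$-embeddable} iff it is isomorphic to a set of reals.
It is {\it complete} iff every subset has a supremum; equivalently, $L$ has end points and no gaps.
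It is {\it Boolean} iff it is complete and has {\it dense jumps}, that is, every interval $[x,y]_L$ with $x<y$ contains a jump.
The least element $0_L$ is {\it non-isolated} iff $|L|>1$ and $0_L$ has no immediate successor.

We use two classical facts without proof. For the first see \cite{Ros}.

\begin{fac}[Cantor]\rm\label{FC}
A complete dense linear order with more than one point, in which some countable set meets every non-empty open interval,
is isomorphic to $[0,1]$.
\end{fac}
The second is the usual back-and-forth characterization of the Rado and Henson graphs (see \cite{Cam,Hen}).
We denote the Rado graph by $\H_\infty$, put $\infty-1=\infty$, and regard every graph as $\K_\infty$-free.

\begin{fac}\rm\label{FE}
Let $3\leq n\leq\infty$. A countable graph with vertex set $G$ is isomorphic to $\H_n$ iff it is $\K_n$-free and satisfies

(E) whenever $S\subset H\subset G$, $H$ is finite and $S$ is $\K_{n-1}$-free, there is $w\in G\setminus H$ whose
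set of neighbours in $H$ is exactly $S$.
\end{fac}
In particular, every vertex $v$ of $\H_n$ has infinite degree. Otherwise (E) would fail for $S=\{v\}$ and $H$ consisting of
$v$ and its neighbours.

The next fact is also known (see Theorem 6 of \cite{Krat}, and \cite{Kpos}).

\begin{fac}\rm\label{FK}
In each part of Theorem \ref{TM}, (b) is equivalent to (c).
\end{fac}
\dok
A non-empty compact set $K\subset\R$ is a complete order. It has dense jumps iff it contains no non-trivial real interval,
that is, iff it is nowhere dense, and the two meanings of ``$\min K$ is non-isolated'' agree.
So it suffices to show that a set $L\subset\R$ with $|L|>1$ which is complete as an order is isomorphic to a compact set.

Form $L^*\subset\R$ by adding to $L$ the real interval $(a,b)$ for each jump $a<b$ of $L$. The order $L^*$ is dense and,
being a set of reals, has a countable subset meeting all its non-empty open intervals.
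To see that it is complete, let $X\subset L^*$. For $x\in X$ let $x^+$ be the least element of $L$ which is $\geq x$.
Then $b=\sup_L\{x^+:x\in X\}$ is the least upper bound of $X$ belonging to $L$. If $X$ has a smaller upper bound in $L^*$,
this bound lies in an added interval $(a,b)$. As $a$ does not bound $X$, the real supremum of $X$ then lies in $(a,b)\subset L^*$.
In either case $X$ has a supremum in $L^*$.

By Fact \ref{FC}, $L^*\cong[0,1]$. The image of $L$ is the complement in $[0,1]$ of a union of open intervals, so it is compact.
\kdok

\section{General results}\label{S3}
The first statement gives the restrictions on a maximal chain. Its proof is the one used for Theorem 2.2 of \cite{KKpos}.

\begin{te}\rm\label{TN}
Let $\BG$ be a countably infinite graph such that $\P(\BG)$ is closed under unions of non-empty chains and has no minimal element.
Then a maximal chain $\L$ in $\P(\BG)\cup\{\emptyset\}$ is closed under unions, complete and $\R$-embeddable,
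and $0_\L$ is non-isolated.
\end{te}
\dok
The union of a subfamily of $\L$ belongs to $\P(\BG)\cup\{\emptyset\}$ and is comparable with every member of $\L$.
Hence it belongs to $\L$, and $\L$ is complete. If $v_i$, $i\in\N$, are the vertices of $\BG$, then
$A\mapsto\sum_{v_i\in A}2^{-i}$ embeds $\L$ in $\R$. Finally, $\L$ contains $\emptyset$ and the whole vertex set,
and an immediate successor of $\emptyset$ in $\L$ would be minimal in $\P(\BG)$.
\kdok

The second statement produces all the chains we need. Let $K\subset\R$ be compact with non-isolated minimum.
After a translation, $\min K=0$. Let $J$ be the set of lower points of the jumps of $K$, and put
$$
R=\Q\cap\mathop{\rm int}K,\qquad D=J\cup R,\qquad D_x=D\cap[0,x)\quad(x\in K).
$$
Different jumps span disjoint open intervals, so $D$ is countable. Neither $0$ nor $\max K$ belongs to $D$;
in particular $D_{\max K}=D$. Moreover,
\begin{equation}\label{E1}
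D\cap[x,y)\neq\emptyset\quad\mbox{for all } x<y \mbox{ in } K.
\end{equation}
Indeed, if $[x,y]\subset K$, then $(x,y)$ meets $R$; and if $t\in(x,y)\setminus K$, then $\max(K\cap[x,t])\in J$. Also
\begin{equation}\label{E2}
D\cap(m,m+\varepsilon)\mbox{ is infinite, for all } m\in R\cup\{0\}\mbox{ and }\varepsilon>0.
\end{equation}
This is clear for $m\in R$. For $m=0$ it follows from (\ref{E1}), since $0\notin D$ and $0$ is non-isolated in $K$.

\begin{te}\rm\label{TS}
With this notation, let $\BG$ be a graph on the set $D$ such that

(i) $D_x\in\P(\BG)$, for each $x\in K\setminus\{0\}$;

(ii) $D_r\cup\{r\}\notin\P(\BG)$, for each $r\in R$.

\noindent
Then $\L=\{D_x:x\in K\}$ is a maximal chain in $\P(\BG)\cup\{\emptyset\}$ isomorphic to $K$.
\end{te}
\dok
By (i) and (\ref{E1}), $\L$ is a chain in this poset and $x\mapsto D_x$ is an isomorphism.
Let $C\neq D$ be a copy comparable with all members of $\L$, and let $x=\inf(D\setminus C)$.
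Then $x\in K$ and $D_x\subset C$. No $c\in C$ is greater than $x$, for then $D_c$ would omit $c$ and contain a point
of $D\setminus C$, and so be incomparable with $C$. Thus either $C=D_x\in\L$ or $C=D_x\cup\{x\}$.

In the second case $x\in D$, and the infimum defining $x$ is not attained. So $x$ is a limit of larger points of $K$,
which gives $x\notin J$. Hence $x\in R$, contrary to (ii).
\kdok

\section{Maximal chains of copies of $\H_n$}\label{S4}

\begin{te}\rm\label{TI}
Part (I) of Theorem \ref{TM} holds for $\BG=\H_n$, where $3\leq n\leq\infty$.
\end{te}
\dok
(a) $\Rightarrow$ (b). By Fact \ref{FE}, the union of a non-empty chain of copies is a copy. Deleting a vertex $u$ from a copy
leaves a copy, as we see by applying (E) with $H\cup\{u\}$ in place of $H$. So Theorem \ref{TN} applies.

(b) $\Rightarrow$ (c) is given by Fact \ref{FK}.

(c) $\Rightarrow$ (a). Let $K$, $R$ and $D$ be as in Section \ref{S3}. List the pairs of finite sets $S\subset H\subset D$
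as $\la S_i,H_i\ra$, $i\in\N$, with each pair occurring infinitely often, and let
$$
m_i=\max\big((H_i\cap R)\cup\{0\}\big).
$$
Using (\ref{E2}), choose distinct points $w_1,w_2,\dots$ such that
\begin{equation}\label{E3}
w_i\in D\cap(m_i,m_i+1/i)\quad\mbox{and}\quad w_i\notin H_1\cup\dots\cup H_i.
\end{equation}
Start with no edges on $D$. At step $i$, if $S_i$ is $\K_{n-1}$-free in the graph obtained so far, join $w_i$ to all points
of $S_i$; otherwise do nothing. Let $\BG$ be the resulting graph.

\begin{cla}\rm\label{C1}
$D_x\cong\H_n$, for each $x\in K\setminus\{0\}$.
\end{cla}
\dok
By the choice of the points $w_i$, no edge meets $w_i$ before step $i$, and no edge inside $H_i\cup\{w_i\}$ is added after step $i$.
Joining an isolated vertex to a $\K_{n-1}$-free set creates no $\K_n$, so $\BG$ is $\K_n$-free.

To check (E), let $S\subset H\subset D_x$ be finite, with $S$ being $\K_{n-1}$-free in $\BG$, and hence at every step.
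The number $m=\max((H\cap R)\cup\{0\})$ is less than $x$, so there is $i$ with $\la S_i,H_i\ra=\la S,H\ra$ and $m+1/i<x$.
Then $w_i\in D_x\setminus H$ by (\ref{E3}), and the set of neighbours of $w_i$ in $H$ is $S$. Now apply Fact \ref{FE}.
\kdok

\begin{cla}\rm\label{C2}
Each $r\in R$ has only finitely many neighbours in $D_r$.
\end{cla}
\dok
If an edge at $r$ is added at step $i$, then $r\in S_i$ or $r=w_i$. In the first case the new neighbour is $w_i>m_i\geq r$.
The second case occurs for at most one $i$ and contributes only the finite set $S_i$.
\kdok

By Claim \ref{C1}, $\BG\cong\H_n$ (take $x=\max K$) and condition (i) of Theorem \ref{TS} holds.
By Claim \ref{C2}, for $r\in R$ the graph $D_r\cup\{r\}$ has a vertex of finite degree, so (ii) holds as well.
Theorem \ref{TS} gives a maximal chain isomorphic to $K$.
\kdok

\section{Maximal chains of copies of $\BG_{\mu\nu}$}\label{S5}

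\begin{te}\rm\label{TII}
Part (II) of Theorem \ref{TM} holds for $\BG=\BG_{\mu\nu}$, where $\mu\nu=\o$.
\end{te}
\dok
If $\nu$ is finite, the copies are the unions of infinitely many components. Then $\P(\BG)$ is isomorphic to the poset of
infinite subsets of $\o$, which is $\P(\BG_{1\o})$. So we may assume that $\nu=\o$ and $1\leq\mu\leq\o$. Now
\begin{quote}
$(*)$ a set is a copy iff it meets $\mu$ components, each in an infinite set.
\end{quote}

(a) $\Rightarrow$ (b). Let $\L$ be a maximal chain. By $(*)$, unions of non-empty chains of copies are copies, and so are copies
with one vertex deleted. Thus Theorem \ref{TN} applies, and it remains to find a jump in $\I=[A,B]_\L$,
for given $A\varsubsetneq B$ in $\L$. We do this by a variant of the argument in Section 5 of \cite{KK}.

As $0_\L$ is non-isolated, we may assume that $A\neq\emptyset$. Fix a component $Q$ with $A\cap Q\neq B\cap Q$
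and define a set $T$ as follows.

{\it Case 1:} $\emptyset\neq C\cap Q\neq B\cap Q$, for some $C\in\I$. Let $T=\{v\}$, where $v\in(B\setminus C)\cap Q$.

{\it Case 2:} there is no such $C$. Let $T=B\cap Q$.

\noindent
In both cases $\emptyset\neq T\subset B\setminus A$, and each member of $\I$ either contains $T$ or is disjoint from $T$.
Let $U$ be the union of those disjoint from $T$. Then $U\in\I$ by Theorem \ref{TN}, so $U$ is a copy.
The set $(U\cup T)\cap Q$ is infinite, since it contains $C\cap Q$ in Case 1 and $B\cap Q$ in Case 2.
By $(*)$, $U\cup T$ is a copy too. Every member of $\L$ is contained in $U$ or contains $U\cup T$.
Hence $U\cup T\in\L$ by maximality, and $U\varsubsetneq U\cup T$ is a jump in $\I$.

(b) $\Rightarrow$ (c) is given by Fact \ref{FK}.

(c) $\Rightarrow$ (a). Let $K$, $R$ and $D$ be as in Section \ref{S3}. Since $K$ is nowhere dense, $R=\emptyset$.
By (\ref{E2}), $D$ contains a sequence strictly decreasing to $0$. Split it into $\mu$ infinite subsequences, add the remaining
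points of $D$ to one of them, and turn each of these $\mu$ sets into a complete graph. We obtain a graph on $D$ isomorphic to $\BG_{\mu\o}$.
For $x\in K\setminus\{0\}$ the set $D_x$ meets every component in an infinite set, so (i) of Theorem \ref{TS} holds, while (ii) is vacuous.
Hence there is a maximal chain isomorphic to $K$.
\kdok

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Cam} P.\ J.\ Cameron, The random graph, arXiv:1301.7544.
\bibitem{Hen} C.\ W.\ Henson, A family of countable homogeneous graphs, Pacific J.\ Math.\ 38 (1971) 69--83.
\bibitem{Kpos} M.\ S.\ Kurili\'c, Maximal chains in positive subfamilies of $P(\o)$, Order 29 (2012) 119--129.
\bibitem{Krat} M.\ S.\ Kurili\'c, Maximal chains of copies of the rational line, Order 30 (2013) 737--748.
\bibitem{KKrado} M.\ S.\ Kurili\'c, B.\ Kuzeljevi\'c, Maximal chains of isomorphic subgraphs of the Rado graph,
Acta Math.\ Hungar.\ 141 (2013) 1--10.
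\bibitem{KKpos} M.\ S.\ Kurili\'c, B.\ Kuzeljevi\'c, Maximal chains of isomorphic suborders of countable ultrahomogeneous
partial orders, arXiv:1303.2828.
\bibitem{KK} M.\ S.\ Kurili\'c, B.\ Kuzeljevi\'c, Maximal chains of isomorphic subgraphs of countable ultrahomogeneous
graphs, arXiv:1305.7080.
\bibitem{Kuz} B.\ Kuzeljevi\'c, On the structure of random hypergraphs, Preprint 53-2017, Institute of Mathematics,
Czech Academy of Sciences, Prague, 2017.
\bibitem{LW} A.\ H.\ Lachlan, R.\ E.\ Woodrow, Countable ultrahomogeneous undirected graphs,
Trans.\ Amer.\ Math.\ Soc.\ 262 (1980) 51--94.
\bibitem{Rado} R.\ Rado, Universal graphs and universal functions, Acta Arith.\ 9 (1964) 331--340.
\bibitem{Ros} J.\ G.\ Rosenstein, Linear Orderings, Academic Press, New York, 1982.
\end{thebibliography}
}
\end{document}
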